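\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amscd}
\usepackage{parskip, fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand\CA{{\mathcal A}}
\newcommand\R{{\varrho}}
\newcommand\BBK{{\mathbb K}}
\newcommand\BBF{{\mathbb F}}
\newcommand\codim{\operatorname{codim}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\subjclass[2020]{Primary 52C35; Secondary 05B35, 14N20}
\keywords{Nice arrangement, addition-deletion theorem,
Orlik-Solomon algebra, free arrangement}

\begin{document}

\title[Addition-Deletion for nice Arrangements]
{A short Proof of the Addition-Deletion Theorem for nice Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


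\begin{abstract}
Hoge and R\"ohrle proved an addition-deletion theorem for nice partitions
of hyperplane arrangements, relying on Terao's work on tensor
factorizations of Orlik-Solomon algebras. We derive their theorem, at full
strength, from the definition of a nice partition alone. One short
argument gives addition, deletion and restriction at the same time.

We also prove the companion theorems for Orlik-Solomon algebras and for
nice and free arrangements, and we show by an example that the hypothesis
on the restricted partition cannot be omitted.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Fix a field $\BBK$ and a central arrangement $\CA$ of hyperplanes in
$V = \BBK^\ell$. Its \emph{Orlik-Solomon algebra} $A(\CA)$, defined in
\cite{OS80}, is a graded $\BBK$-algebra with one generator $a_H$ of degree
$1$ for each $H \in \CA$. Given a partition $\pi = (\pi_1, \ldots, \pi_s)$
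of $\CA$, write $[\pi_i]$ for the span of $1$ and the $a_H$ with
$H \in \pi_i$. Multiplication yields a graded linear map
\[
\kappa : [\pi_1] \otimes \cdots \otimes [\pi_s] \to A(\CA).
\]
In \cite[Thm.\ 5.3]{OST84}, Orlik, Solomon and Terao constructed, for each
supersolvable $\CA$, a partition for which $\kappa$ is bijective. In
\cite[Thm.\ 2.8]{Ter92}, Terao determined all partitions with this
property. They are the \emph{nice} ones: hyperplanes from distinct blocks
are linearly independent, and every non-empty localization $\CA_X$ meets
some block in exactly one hyperplane, see Definition \ref{def:nice}. From
this he deduced that a nice partition satisfies the rank formula
\begin{equation}
\label{eq:rank}
\codim X = |\{ i \mid \pi_i \cap \CA_X \ne \varnothing \}|
\end{equation}
for every $X$ in the intersection lattice $L(\CA)$.

The following notation is in force in all three theorems below. The
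arrangement $\CA$ is non-empty, $\pi$ is an arbitrary partition of $\CA$,
and $(\CA, \CA', \CA'')$ is the triple defined by a hyperplane
$H_0 \in \pi_1$. Removing $H_0$ from $\pi_1$, and discarding this block if
it becomes empty, gives a partition $\pi'$ of $\CA'$. Further, we put
\[
\R : \CA \setminus \pi_1 \to \CA'', \quad H \mapsto H \cap H_0,
\qquad \text{and} \qquad
\pi'' := (\R(\pi_2), \ldots, \R(\pi_s)).
\]
If $\R$ is bijective, then $\pi''$ is a partition of $\CA''$.

The subject of this note is the main result of Hoge and R\"ohrle,
\cite[Thm.\ 3.5]{HR16}. Its ``Restriction'' part, that (i) and (ii) give
(iii), is due to Jambu and Paris, \cite[Prop.\ 2.1]{JP95}.

\begin{theorem}
\label{thm:nice}
If two of the following assertions hold, then all three do:
\begin{itemize}
\item[(i)] $\pi$ is a nice partition of $\CA$;
\item[(ii)] $\pi'$ is a nice partition of $\CA'$;
\item[(iii)] $\R$ is bijective and $\pi''$ is a nice partition of $\CA''$.
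\end{itemize}
\end{theorem}

The proof in \cite[Prop.\ 3.4, Thm.\ 3.5]{HR16} takes the three
implications one at a time, each with its own case analysis, and it appeals
to \eqref{eq:rank} four times. Later papers such as \cite{MR17},
\cite{MMR24} and \cite{LWZ26} quote the theorem from there, and we know of
no other proof. A sharper form of the ``Deletion'' part is stated in
\cite[Prop.\ 3.4]{MMR24}, but the argument given for it uses Theorem
\ref{thm:nice}; see also Remark \ref{rem:MMR}.

Our proof uses only the definitions. For a subspace $X$ of $H_0$, let $n_i$
be the number of hyperplanes in $\pi_i$ that contain $X$. The singleton
conditions at $X$ in (i), (ii) and (iii) ask for an entry $1$ in the lists
\begin{equation}
\label{eq:lists}
(n_1, n_2, \ldots, n_s), \qquad
(n_1 - 1, n_2, \ldots, n_s), \qquad
(n_2, \ldots, n_s),
\end{equation}
respectively. Since $n_1$ and $n_1 - 1$ cannot both equal $1$, the first
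two lists both contain a $1$ if and only if the third does. This gives all
three implications, and the bijectivity of $\R$ is the case $\codim X = 2$.

There are two companion results in \cite{HR16}. The first,
\cite[Thm.\ 1.4]{HR16}, concerns the multiplication maps $\kappa'$ and
$\kappa''$ belonging to $\pi'$ and $\pi''$. It is deduced there from
Theorem \ref{thm:nice} and \cite[Thm.\ 2.8]{Ter92}, with the bijectivity of
$\R$ as a standing hypothesis. We give a proof which needs neither result.

\begin{theorem}
\label{thm:OS}
If two of the following assertions hold, then all three do:
\begin{itemize}
\item[(i)] $\kappa$ is bijective;
\item[(ii)] $\kappa'$ is bijective;
\item[(iii)] $\R$ and $\kappa''$ are bijective.
\end{itemize}
\end{theorem}

The second is \cite[Thms.\ 1.7, 3.6]{HR16}, cf.\ Remark \ref{rem:exp}. As
in that paper, we obtain it by combining Theorem \ref{thm:nice} with
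Terao's theorems on free arrangements.

\begin{theorem}
\label{thm:free}
If two of the following assertions hold, then all three do:
\begin{itemize}
\item[(i)] $\CA$ is free and $\pi$ is nice;
\item[(ii)] $\CA'$ is free and $\pi'$ is nice;
\item[(iii)] $\CA''$ is free, $\R$ is bijective and $\pi''$ is nice.
\end{itemize}
\end{theorem}

Section \ref{sec:prelim} collects the definitions, along with three
classical results which enter only into Theorems \ref{thm:OS} and
\ref{thm:free}. Theorem \ref{thm:nice} is proved in Section
\ref{ssec:main}, and the two companion theorems in Sections \ref{ssec:OS}
and \ref{ssec:free}. We close with examples in Section \ref{ssec:examples}.
Our standard reference for arrangements is \cite{OT92}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recollections and Preliminaries}
\label{sec:prelim}

\subsection{Hyperplane Arrangements}

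An \emph{arrangement} $\CA$ is a finite set of linear hyperplanes in $V$.
For $T \subseteq \CA$, let $\cap T$ be the intersection of the members of
$T$, where $\cap \varnothing$ is the ambient space. We call $T$
\emph{independent} if $\codim (\cap T) = |T|$. The subspaces $\cap T$,
ordered by reverse inclusion, form the lattice $L(\CA)$, and the
\emph{rank} of $\CA$ is $\codim (\cap \CA)$. For an arbitrary subspace $X$
of $V$, not necessarily in $L(\CA)$, we set
\[
\CA_X := \{H \in \CA \mid X \subseteq H\}.
\]
The \emph{triple} defined by $H_0 \in \CA$ consists of $\CA$, the
arrangement $\CA' := \CA \setminus \{H_0\}$ in $V$, and the arrangement
$\CA'' := \{H \cap H_0 \mid H \in \CA'\}$ in $H_0$.

\subsection{Nice Arrangements}

Let $\pi = (\pi_1, \ldots, \pi_s)$ be a partition of $\CA$. A subset of
$\CA$ is a \emph{transversal} of $\pi$ if it has exactly one member in each
block, and a \emph{partial transversal} if it has at most one. For a
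subspace $X$ of $V$, put
\[
n_i(X) := |\pi_i \cap \CA_X|.
\]

\begin{defn}[\cite{Ter92}]
\label{def:nice}
The partition $\pi$ is \emph{nice} if all its transversals are independent
and, for each $X \in L(\CA) \setminus \{V\}$, we have $n_i(X) = 1$ for some
$i$.
\end{defn}

\begin{remark}
\label{rem:N}
Equivalently, $\pi$ is nice if and only if
\begin{itemize}
\item[(N1)] every partial transversal of $\pi$ is independent, and
\item[(N2)] the list $(n_1(X), \ldots, n_s(X))$ contains a $1$ for every
subspace $X$ of $V$ with $\CA_X \ne \varnothing$.
\end{itemize}
Indeed, every partial transversal lies in a transversal, and replacing a
subspace $X$ by $\cap \CA_X \in L(\CA)$ does not change $\CA_X$. Conditions
(N1) and (N2) are unaffected by adjoining an empty block. So we may test
$\pi'$ in the form $(\pi_1 \setminus \{H_0\}, \pi_2, \ldots, \pi_s)$, even
when $\pi_1 = \{H_0\}$.
\end{remark}

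\subsection{Orlik-Solomon Algebras and free Arrangements}

Nothing in this subsection is needed for Theorem \ref{thm:nice}.

The generators $a_H$ form a basis of the degree $1$ part of $A(\CA)$. The
algebras of a triple are related as follows, see \cite[Thm.\ 3.65]{OT92}.

\begin{theorem}
\label{thm:exact}
There is an exact sequence of $\BBK$-vector spaces
\[
0 \longrightarrow A(\CA') \stackrel{\iota}{\longrightarrow} A(\CA)
\stackrel{j}{\longrightarrow} A(\CA'') \longrightarrow 0,
\]
where $\iota$ is the algebra homomorphism with $\iota(a_H) = a_H$, and
$j(a_{H_0} a_{H_1} \cdots a_{H_p}) =
a_{H_1 \cap H_0} \cdots a_{H_p \cap H_0}$
for $p \ge 0$ and $H_1, \ldots, H_p \in \CA'$.
\end{theorem}

The M\"obius function $\mu$ of $L(\CA)$ is determined by $\mu(V) = 1$ and
$\sum_{Y \le X} \mu(Y) = 0$ for $X \ne V$. The \emph{Poincar\'e polynomial}
of $\CA$ is
\[
\pi(\CA,t) := \sum_{X \in L(\CA)} \mu(X) (-t)^{\codim X}.
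\]
For freeness, see \cite[\S 4]{OT92}. A free arrangement $\CA$ has a
multiset $\exp \CA$ of $\ell$ \emph{exponents}, and the number of non-zero
exponents is the rank of $\CA$. The next two theorems are due to Terao,
\cite{Ter80}, \cite{Ter81} (cf.\ \cite[Thms.\ 4.51, 4.137]{OT92}).

\begin{theorem}
\label{thm:terao-add-del}
For a triple $(\CA, \CA', \CA'')$, if two of the following assertions hold,
then all three do:
\begin{itemize}
\item[(i)] $\CA$ is free and $\exp \CA = \{b_1, b_2, \ldots, b_\ell\}$;
\item[(ii)] $\CA'$ is free and $\exp \CA' = \{b_1 - 1, b_2, \ldots, b_\ell\}$;
\item[(iii)] $\CA''$ is free and $\exp \CA'' = \{b_2, \ldots, b_\ell\}$.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{thm:terao-factor}
A free arrangement $\CA$ with exponents $b_1, \ldots, b_\ell$ satisfies
$\pi(\CA,t) = \prod_{i=1}^\ell (1 + b_i t)$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
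\section{The Addition-Deletion Theorems}

We keep the notation $\pi$, $H_0$, $\pi'$, $\R$ and $\pi''$ of the
Introduction. The numbers $n_i(X)$ always refer to $\pi$.

\subsection{Addition, Deletion and Restriction for nice Partitions}
\label{ssec:main}

We begin by expressing assertion (iii) in terms of $\CA$.

\begin{lemma}
\label{lem:iii}
Assertion \textup{(iii)} of Theorem \ref{thm:nice} holds if and only if
\begin{itemize}
\item[(a)] $T \cup \{H_0\}$ is independent for every partial transversal
$T$ of $(\pi_2, \ldots, \pi_s)$, and
\item[(b)] the list $(n_2(X), \ldots, n_s(X))$ contains a $1$ for every
subspace $X$ with $\{H_0\} \subsetneq \CA_X$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (a) and (b), and let $X \in \CA''$. The fibre
$\R^{-1}(X) = \CA_X \setminus \pi_1$ has $n_2(X) + \cdots + n_s(X)$
elements. As $X$ has codimension $2$ in $V$, no three members of $\CA_X$
are independent. So by (a) at most one summand is non-zero, and by (b) one
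summand is $1$. Hence $\R$ is bijective.

For both directions we may therefore assume that $\R$ is bijective. It then
matches the partial transversals $T$ of $(\pi_2, \ldots, \pi_s)$ with those
of $\pi''$. The codimension of $\cap \R(T) = \cap (T \cup \{H_0\})$ in
$H_0$ is one less than in $V$, so (a) is (N1) for $\pi''$. A subspace $X$
of $H_0$ lies in $H$ if and only if it lies in $H \cap H_0$. Thus
$|\R(\pi_i) \cap \CA''_X| = n_i(X)$ for $i \ge 2$, and
$\CA''_X \ne \varnothing$ precisely when $\{H_0\} \subsetneq \CA_X$. So (b)
is (N2) for $\pi''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nice}]
A partial transversal of $\pi$ either avoids $H_0$ or contains it. So (N1)
for $\pi$ is the conjunction of (N1) for $\pi'$ and (a).

Let $X$ be a subspace of $V$. If $\{H_0\} \subsetneq \CA_X$, then (N2) for
$\pi$, (N2) for $\pi'$ and (b) require at $X$ that the first, second and
third list in \eqref{eq:lists}, respectively, contain a $1$, where
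$n_i = n_i(X)$. As $n_1$ and $n_1 - 1$ are not both $1$, the first two
requirements together are equivalent to the third. At any other $X$,
condition (N2) is the same for $\pi$ and for $\pi'$: either
$\CA_X = \CA'_X$, or $\CA_X = \{H_0\}$ and it holds trivially for both.

Consequently, (i) and (ii) together imply (a) and (b), while in the
presence of (a) and (b) the assertions (i) and (ii) are equivalent. By
Lemma \ref{lem:iii}, this is the theorem.
\end{proof}

\begin{remark}
\label{rem:compare}
Two ingredients of this argument are already present in \cite{HR16}.
Singletons of $\pi''$ are lifted along $\R$ in the proof of
\cite[Thm.\ 3.5]{HR16}. The singletons of $\pi$ and $\pi'$ are compared,
for certain $X \in L(\CA')$, within the case analysis of
\cite[Prop.\ 3.4]{HR16}, which reproves the result of Jambu and Paris. The
simplification comes from making this comparison first, and for all
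subspaces $X$ at once. Then it no longer matters whether $X$ belongs to
$L(\CA')$, the surjectivity and injectivity of $\R$ come from a single
count, and \eqref{eq:rank} is not needed.
\end{remark}

\subsection{Tensor Factorizations of Orlik-Solomon Algebras}
\label{ssec:OS}

The idea of obtaining tensor factorizations from Theorem \ref{thm:exact}
comes from the supersolvable case, see \cite{OST84} and
\cite[\S 3.3]{OT92}.

\begin{proof}[Proof of Theorem \ref{thm:OS}]
Put $W := [\pi_2] \otimes \cdots \otimes [\pi_s]$ and
$\pi_1' := \pi_1 \setminus \{H_0\}$, where $[\varnothing]$ and the empty
tensor product are both $\BBK$. Since
$[\pi_1] = [\pi_1'] \oplus \BBK a_{H_0}$, Theorem \ref{thm:exact} gives a
commutative diagram with exact rows
\[
\begin{CD}
0 @>>> [\pi_1'] \otimes W @>>> [\pi_1] \otimes W @>>> W @>>> 0 \\
@. @VV{\kappa'}V @VV{\kappa}V @VV{\lambda}V @. \\
0 @>>> A(\CA') @>{\iota}>> A(\CA) @>{j}>> A(\CA'') @>>> 0.
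\end{CD}
\]
The map onto $W$ takes the coefficient of $a_{H_0}$ in the first factor,
and $\lambda(w) := j(\kappa(a_{H_0} \otimes w))$. By the snake lemma, if
two of $\kappa'$, $\kappa$ and $\lambda$ are bijective, then so is the
third.

The map $\lambda$ replaces each $a_H$ by $a_{\R(H)}$ and then multiplies.
So it is graded, and in degree $1$ it is the linear extension of $\R$.
Hence $\lambda$ can be bijective only if $\R$ is. If $\R$ is bijective, it
identifies $W$ with the domain of $\kappa''$, and $\lambda$ with
$\kappa''$. Thus $\lambda$ is bijective if and only if (iii) holds.
\end{proof}

\subsection{Nice and free Arrangements}
\label{ssec:free}

To read off exponents we need \cite[Cor.\ 2.9]{Ter92}. For completeness we
include a proof, which condenses the counting argument of Hallam and Sagan,
\cite[Lem.\ 10, Thm.\ 11]{HS15}.

\begin{lemma}
\label{lem:poincare}
If $\pi$ is nice, then $\pi(\CA,t) = \prod_{i=1}^s (1 + |\pi_i| t)$.
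\end{lemma}

\begin{proof}
Let $T$ range over the partial transversals of $\pi$, and put
$\nu(X) := \sum_{\cap T = X} (-1)^{|T|}$ for $X \in L(\CA)$. Then
\[
\sum_{Y \le X} \nu(Y) = \sum_{T \subseteq \CA_X} (-1)^{|T|}
= \prod_{i=1}^s (1 - n_i(X)).
\]
This is $1$ for $X = V$, and $0$ otherwise, by (N2). So $\nu = \mu$, and
(N1) gives $\pi(\CA,t) = \sum_T t^{|T|} = \prod_i (1 + |\pi_i| t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Assume two of the assertions. By Theorem \ref{thm:nice}, all three
partitions are nice and $\R$ is bijective. In particular, $s \le \ell$. By
Lemma \ref{lem:poincare} and Theorem \ref{thm:terao-factor}, those of
$\CA$, $\CA'$ and $\CA''$ which are free have the exponents
\[
\{|\pi_1|, |\pi_2|, \ldots, |\pi_s|, 0^{\ell-s}\}, \quad
\{|\pi_1| - 1, |\pi_2|, \ldots, |\pi_s|, 0^{\ell-s}\}, \quad
\{|\pi_2|, \ldots, |\pi_s|, 0^{\ell-s}\},
\]
respectively. Two of them are free, and hence so is the third, by Theorem
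\ref{thm:terao-add-del}.
\end{proof}

\begin{remark}
\label{rem:exp}
In \cite[Thm.\ 3.6(iii)]{HR16}, the bijectivity of $\R$ is replaced by the
condition $\exp \CA'' = \{0^{\ell-r}, |\pi_2|, \ldots, |\pi_r|\}$, where
$r$ is the rank of $\CA$. The two versions are equivalent. Indeed, let
$\CA''$ be free with nice partition $\pi''$. Its $r-1$ non-zero exponents
are $|\R(\pi_2)|, \ldots, |\R(\pi_s)|$, by Lemma \ref{lem:poincare} and
Theorem \ref{thm:terao-factor}, so $s = r$. Since
$|\R(\pi_i)| \le |\pi_i|$, the condition on $\exp \CA''$ says that $\R$ is
injective on each of $\pi_2, \ldots, \pi_s$. As their images partition
$\CA''$, this means that $\R$ is bijective.
\end{remark}

\subsection{Examples}
\label{ssec:examples}

Neither half of Theorem \ref{thm:nice}(iii) can be dropped. For the
bijectivity of $\R$, this is shown in \cite[Ex.\ 3.3]{HR16}.

\begin{example}
Divide four lines through the origin of a plane into two blocks of size
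two. At $X = \{0\}$ the lists \eqref{eq:lists} are $(2,2)$, $(1,2)$ and
$(2)$. Here $\pi'$ is nice and $\pi$ is not. The partition $\pi''$ is also
nice, because $\R$ collapses $\pi_2$ to a single element.
\end{example}

Our second example shows that a nice $\pi$ and a bijective $\R$ do not
force $\pi'$ or $\pi''$ to be nice. In other words, it is not enough to
test condition (b) of Lemma \ref{lem:iii} in codimension $2$. The
construction rests on the classical fact that a Baer subplane meets every
line.

\begin{example}
\label{ex:baer}
Let $q$ be a prime power, $\BBK = \BBF_{q^6}$ and $V = \BBK^3$. We regard
the hyperplanes of $V$ as points of the dual projective plane. A point or
line with coordinates in a subfield $F$ is called an $F$-point or an
$F$-line.

Let $\pi_2$ be the set of all $\BBF_q$-points. On each $\BBF_q$-line choose
one $\BBF_{q^2}$-point outside $\pi_2$, and let $\pi_3$ be the set of
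chosen points. Two $\BBF_q$-lines meet in a point of $\pi_2$. So each
$\BBF_q$-line contains exactly one point of $\pi_3$, and
$|\pi_2| = |\pi_3| = m := q^2+q+1$. Finally, let
$H_0 = (1 : \theta : \theta^2)$, where $\BBK = \BBF_{q^2}(\theta)$. Since
$\theta$ has degree $3$ over $\BBF_{q^2}$, the point $H_0$ lies on no
$\BBF_{q^2}$-line. Put $\pi_1 = \{H_0\}$ and
$\CA = \pi_1 \cup \pi_2 \cup \pi_3$.

Any two distinct points of $\CA'$ span an $\BBF_{q^2}$-line $\Lambda$,
which misses $H_0$. Hence all transversals of $\pi$ are independent, and
$\R$ is bijective. An equation of $\Lambda$ defines an $\BBF_q$-linear map
$\BBF_q^3 \to \BBF_{q^2}$. Its kernel is non-zero, so $\Lambda$ meets
$\pi_2$. Either $\Lambda$ contains exactly one point of $\pi_2$, or it is
an $\BBF_q$-line and contains exactly one point of $\pi_3$. This verifies
the singleton condition for those $X \in L(\CA)$ of codimension $2$ which
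do not lie in $H_0$. Every other $X \in L(\CA) \setminus \{V\}$ is a
hyperplane or has $n_1(X) = 1$. Thus $\pi$ is nice.

However, at $X = \{0\}$ the lists \eqref{eq:lists} are $(1,m,m)$, $(0,m,m)$
and $(m,m)$. So neither $\pi'$ nor $\pi''$ is nice.
\end{example}

\begin{remark}
\label{rem:MMR}
In \cite[Prop.\ 3.4]{MMR24}, M\"oller, M\"ucksch and R\"ohrle state, over
an arbitrary field, that $\pi'$ and $\pi''$ are nice whenever $\pi$ is nice
and $\R$ is bijective. They derive this from \cite[Thm.\ 1.1]{MMR24},
according to which a nice arrangement is formal: the linear relations among
its defining forms are generated by those with three terms. Example
\ref{ex:baer} contradicts both statements in every positive characteristic.
For the second, note that the form defining $H_0$ is a linear combination
of the other forms, yet occurs in no relation with three terms. The example
does not decide either statement in characteristic $0$.
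\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
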